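\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{R e m a r k}
\newtheorem*{example}{E x a m p l e}
\newenvironment{pf}{\noindent P r o o f. }{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Extension of smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a smooth norm on a subspace $Y$ of a Banach space $X$ is
the restriction of an equally smooth norm on $X$. The main result says
that if $X$ has a norm with modulus of smoothness of power type $p$,
then all norms of this kind on $Y$ extend with the same power type if
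and only if $Y$ is complemented. The same holds for $C^2$ norms when $Y$
does not contain $c_0$. For Hilbertian subspaces, a link with
complementability was found by Zizler. We also prove that uniformly
smooth norms always extend in superreflexive spaces, and that in a
separable space all G\^ateaux smooth norms on $Y$ extend exactly when
all $C(K)$-valued operators on $Y$ do.
\end{abstract}

\section{Introduction}

An equivalent norm $N$ on a Banach space $X$ is called an extension of an
equivalent norm $\nu$ on a closed subspace $Y$ if $N|_Y=\nu$. Extensions
always exist, and a classical problem of renorming theory asks for one
that is as good as $\nu$. For various kinds of rotundity there are
general positive results \cite{JZ}, \cite{Fab}, \cite{Tang}.

Smoothness behaves differently. Norms are easily extended from
complemented subspaces, and real-valued $C^1$ functions extend from every
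subspace of a space with separable dual \cite{AFK}. In the negative
direction there is the following theorem of Zizler.

\begin{thm}[{\cite{Ziz}; see also \cite[Theorem II.8.3]{DGZ}, \cite{AFK}}]
\label{zizler}\leavevmode
\begin{enumerate}
\item[\rm(a)] Some subspace of $C[0,1]$ has a G\^ateaux smooth norm
without a G\^ateaux smooth extension.
\item[\rm(b)] For $1<q<2$ some subspace of $L_q$ has a Hilbertian norm
without a $C^2$ extension.
\end{enumerate}
\end{thm}

In (b) the large space has no $C^2$ norm at all. If $X$ has type $2$, then
by Maurey's theorem \cite{Mau} Hilbertian subspaces are complemented and
quadratic forms extend, so this obstruction disappears. One is left with
the question whether smooth norms extend when $X$ itself has a norm of the
required smoothness. Fry \cite{Fry} stated the problem for an arbitrary
class of smoothness and gave a criterion for extending a uniformly smooth
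norm in a superreflexive space. To our knowledge it has remained undecided
whether uniformly smooth norms always extend, and the subspaces from which
all norms of a given class extend have not been identified. We do this here
for four classes.

\begin{definition}
Let $\mathcal S$ be a class of norms. We say that the norms of class
$\mathcal S$ extend from $Y$ to $X$ if each equivalent norm of class
$\mathcal S$ on $Y$ has an extension of class $\mathcal S$ on $X$.
\end{definition}

Call a norm $p$-smooth if its modulus of smoothness is of power type $p$.
Our main theorem shows that for such norms, and for $C^2$ norms,
complementability is the only possible reason for extendability.

\begin{thm}\label{main}
Let $Y$ be a closed subspace of a Banach space $X$.
\begin{enumerate}
\item[\rm(a)] Let $1<p\le2$ and let $X$ have an equivalent $p$-smooth
norm. Then $p$-smooth norms extend from $Y$ to $X$ if and only if $Y$ is
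complemented in $X$.
\item[\rm(b)] Let $X$ have an equivalent $C^2$ norm and let $Y$ contain
no copy of $c_0$. Then $C^2$ norms extend from $Y$ to $X$ if and only if
$Y$ is complemented in $X$.
\end{enumerate}
\end{thm}

For the other two classes the answers are different.

\begin{thm}\label{second}
Let $Y$ be a closed subspace of a Banach space $X$.
\begin{enumerate}
\item[\rm(a)] If $X$ is superreflexive, then uniformly smooth norms extend
from $Y$ to $X$.
\item[\rm(b)] If $X$ is separable, then G\^ateaux smooth norms extend from
$Y$ to $X$ if and only if every operator from $Y$ into a $C(K)$ space
extends to $X$.
\end{enumerate}
\end{thm}

Each answer reflects the regularity of right inverses of the restriction
map $X^*\to Y^*$: Lipschitz in Theorem~\ref{main}, uniformly continuous
and weak$^*$ continuous in Theorem~\ref{second}. To prove
Theorem~\ref{main} we start from a unit sphere with a flat piece. We tilt
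its supporting functionals at the vertices of a small simplex, so that they
form a tiny copy of a prescribed finite subset of $Y^*$. A $p$-smooth
extension has to lift this copy to $X^*$ with a controlled Lipschitz
constant, and such liftings produce a projection.

Section~\ref{basic} contains the tools on convex functions and liftings.
Section~\ref{cases} is about the situations where extension is possible,
and includes the proof of Theorem~\ref{second}. The main theorem is proved
in Section~\ref{mainsec}.

All spaces are real, subspaces are closed and non-zero, and a norm on a
Banach space always means an equivalent norm. We write $B_X$ for the closed
unit ball and $Q\colon X^*\to Y^*$ for the restriction map. A lifting of a
set $A\subset Y^*$ is a map $\tau\colon A\to X^*$ with $Q\tau(z)=z$ for
$z\in A$. For $e\in Y$ we put $e^\perp=\{z\in Y^*: z(e)=0\}$. A functional
$z$ supports a norm $\nu$ at $y$ if $z\le\nu$ and $z(y)=\nu(y)$. A $C^2$ norm
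is one that is twice continuously Fr\'echet differentiable off the origin.
We put
$$
\Delta_hf(x)=f(x+h)+f(x-h)-2f(x).
$$
The letter $\omega$ denotes a non-decreasing function with $\omega(t)=o(t)$
as $t\to0$. A norm $\nu$ is uniformly smooth if, for some $\omega$,
$\Delta_h\nu(x)\le\omega(\|h\|)$ whenever $\nu(x)=1$. It is $p$-smooth if one
can take $\omega(t)=Ct^p$. Throughout, $1<p\le2$ and $s=p/(p-1)\ge2$.

Besides the standard facts in \cite{DGZ}, we use two known results. For a
$p$-smooth norm $\nu$ there is a constant $K$ such that
\begin{equation}\label{power}
\Delta_h(\nu^p)(x)\le K\|h\|^p\qquad\mbox{for all }x,h
\end{equation}
(see \cite{BCL}). A space which has a $C^2$ norm and does not contain
$c_0$ has a $2$-smooth norm (\cite{FWZ}, \cite[Section V.3]{DGZ}).

\section{Basic properties of convex functions and liftings}\label{basic}

If $\varphi$ is a subgradient of a convex function $f$ at $x$, then
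\begin{equation}\label{subgr}
0\le f(x+h)-f(x)-\varphi(h)\le\Delta_hf(x).
\end{equation}
The convex envelope of a family of functions $(f_i)$ is
$$
F(x)=\inf\Bigl\{\sum_k\lambda_kf_{i_k}(x_k):\ \lambda_k\ge0,\
\sum_k\lambda_k=1,\ \sum_k\lambda_kx_k=x\Bigr\},
$$
all sums being finite. The next lemma, and the idea of using it to
interpolate prescribed derivatives by convex functions, come from Azagra,
Le Gruyer and Mudarra \cite{ALM}; see also \cite{KK}.

\begin{lemma}\label{envelope}
Let $(f_i)$ be continuous functions with a common continuous affine
minorant, and let $\Delta_hf_i(x)\le\omega(\|h\|)$ for all $i,x,h$. Then
$\inf_if_i$ and the convex envelope $F$ satisfy the same inequality, and
$F$ is convex and continuous.
\end{lemma}

\begin{pf}
The function $F$ is finite, convex and dominated by a continuous function,
so it is continuous. Take an almost optimal representation
$x=\sum\lambda_kx_k$. Then $x\pm h=\sum\lambda_k(x_k\pm h)$, and therefore
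$$
F(x+h)+F(x-h)\le2\sum\lambda_kf_{i_k}(x_k)+\omega(\|h\|).
$$
For the infimum use sums with one term.
\end{pf}

Call $\Phi$ a \emph{defining function} if it is continuous, even and
convex, $\Phi(0)<1$, and the set $\{\Phi\le1\}$ is bounded. This set is
then the unit ball of a norm $\nu_\Phi$, whose unit sphere is $\{\Phi=1\}$.

\begin{lemma}\label{gauge}
Let $\Phi$ be a defining function, $\nu=\nu_\Phi$ and $\gamma=1-\Phi(0)$.
\begin{enumerate}
\item[\rm(a)] If $\delta\ge0$ and $\Phi(w)\le1+\delta$, then
$\nu(w)\le1+\delta/\gamma$.
\item[\rm(b)] If $\Phi(x)=1$ and $\Phi$ is Fr\'echet differentiable at $x$,
then so is $\nu$, and $\nu'(x)=\Phi'(x)/\langle\Phi'(x),x\rangle$.
\item[\rm(c)] If $\Delta_h\Phi(x)\le\omega(\|h\|)$ whenever $\Phi(x)=1$ and
$\|h\|\le1$, then $\nu$ is uniformly smooth. It is $p$-smooth if
$\omega(t)=Ct^p$.
\item[\rm(d)] If $\Phi$ is of class $C^2$, then $\nu$ is a $C^2$ norm.
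\end{enumerate}
\end{lemma}

\begin{pf}
Part (a) follows from the convexity of $\Phi$ on the segment $[0,w]$.

Let $\Phi(x)=1$ and let $\varphi$ be a subgradient at $x$. Then
$\varphi(x)\ge\gamma$, and $\psi=\varphi/\varphi(x)$ supports $\nu$ at $x$.
For $\nu(h)\le1/2$ write
$$
x+h=(1+\psi(h))(x+k),\qquad k=\frac{h-\psi(h)x}{1+\psi(h)}.
$$
Here $\varphi(k)=0$ and $\nu(k)\le4\nu(h)$. By (a),
$$
0\le\nu(x+h)-1-\psi(h)\le\frac2\gamma\bigl(\Phi(x+k)-\Phi(x)-\varphi(k)\bigr).
$$
This gives (b), and together with (\ref{subgr}) it gives (c). For (d) apply
the implicit function theorem to the equation $\Phi(x/t)=1$.
\end{pf}

The averaging argument in the following lemma is due to Lindenstrauss
\cite{Lin}.

\begin{lemma}\label{nolift}
Let $Y$ be a reflexive uncomplemented subspace of $X$ and let $e\in Y$. For
every $L$ there is a finite subset of $e^\perp$ which has no $L$-Lipschitz
lifting.
\end{lemma}

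\begin{pf}
Suppose that each finite set $A\subset e^\perp$ containing $0$ has an
$L$-Lipschitz lifting $\tau_A$. After subtracting $\tau_A(0)\in\ker Q$ we
have $\tau_A(0)=0$. The pointwise weak$^*$ limit of the maps $\tau_A$, along
an ultrafilter refining the order by inclusion, is an $L$-Lipschitz
lifting $\tau$ of $e^\perp$. Take an invariant mean $M$ on the additive
group $e^\perp$ and put
$$
\langle T\zeta,x\rangle=M_\xi\,\langle\tau(\xi+\zeta)-\tau(\xi),x\rangle
\qquad(\zeta\in e^\perp,\ x\in X).
$$
Then $T$ is additive, $\|T\zeta\|\le L\|\zeta\|$ and $QT\zeta=\zeta$. Hence
$T$ is a bounded linear lifting. Since $e^\perp$ has codimension at most one,
$T$ extends to a bounded linear lifting of $Y^*$. Now
$T^*|_X\colon X\to Y^{**}=Y$ is a projection onto $Y$, a contradiction.
\end{pf}

\begin{definition}
Let $S\subset Y$ be finite and $m>0$. A norm $\nu$ on $Y$ is $m$-liftable
on $S$ if there are functionals $x_y^*\in mB_{X^*}$, $y\in S$, such that
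$Qx_y^*$ supports $\nu$ at $y$ and
\begin{equation}\label{liftable}
\|x_y^*-x_w^*\|^s\le m\bigl(\nu(y)-x_w^*(y)\bigr)\qquad(y,w\in S).
\end{equation}
\end{definition}

\begin{lemma}\label{closed}
A pointwise limit of norms which are $m$-liftable on $S$ is $m$-liftable on
$S$, provided it is a norm.
\end{lemma}

\begin{pf}
Take weak$^*$ limits of the corresponding functionals along an ultrafilter,
and use the weak$^*$ lower semicontinuity of the norm of $X^*$.
\end{pf}

\begin{lemma}\label{necessary}
Let $N$ be an extension of $\nu$ and let $U\subset Y$. Suppose that
$\Delta_hN(y)\le C\|h\|^p$ for all $y\in U$ and all $h$ in some
neighbourhood of $0$ in $X$. Then there is an $m$ such that $\nu$ is
$m$-liftable on every finite subset of $U$.
\end{lemma}

\begin{pf}
Since $\Delta_hN(y)\le2N(h)$, we can enlarge $C$ so that the hypothesis
holds for all $h\in X$. Let $x_y^*$ support $N$ at $y$; these functionals are
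uniformly bounded. For $y,w\in U$, inequality (\ref{subgr}) gives
$$
x_w^*(y+h)\le N(y+h)\le\nu(y)+x_y^*(h)+C\|h\|^p .
$$
Put $t=\|x_w^*-x_y^*\|$ and take the supremum over all $h$ with
$\|h\|=(t/2C)^{s-1}$. We obtain
$t^s\le2(2C)^{s-1}\bigl(\nu(y)-x_w^*(y)\bigr)$.
\end{pf}

\section{Some cases in which smooth norms extend}\label{cases}

We begin with the easy and well-known half of Theorem~\ref{main}.

\begin{prop}\label{easy}
Let $Y$ be complemented in $X$. If the norm of $X$ is $p$-smooth
(respectively $C^2$), then $p$-smooth (respectively $C^2$) norms extend from
$Y$ to $X$.
\end{prop}

\begin{pf}
Let $P$ be a projection onto $Y$ and let $\nu$ be the given norm on $Y$. Put
$\Phi(x)=\chi(\nu(Px))+\chi(\|x-Px\|)$, where $\chi(t)=t^p$ in the first
case and $\chi(t)=(2t-1)_+^3$ in the second. Then $\nu_\Phi$ extends $\nu$.
It has the required smoothness by (\ref{power}) and Lemma~\ref{gauge}.
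\end{pf}

A space is superreflexive exactly when it has a uniformly smooth norm. So
the next theorem contains Theorem~\ref{second}(a).

\begin{thm}\label{uniform}
Let the norm of $X$ be uniformly smooth. Then every uniformly smooth norm
$\nu$ on a subspace $Y$ has a uniformly smooth extension. If both norms are
$p$-smooth, there is an $r$-smooth extension with $r=s^2/(s^2-1)$.
\end{thm}

\begin{pf}
The space $X^*$ is uniformly convex, so each $z\in Y^*$ has a unique
norm-preserving extension $\tau(z)$. The map $\tau$ is homogeneous. For unit
functionals $z,z'$ we have $\|\tau(z)+\tau(z')\|\ge2-\|z-z'\|$. Thus $\tau$
is uniformly continuous on every annulus centred at $0$, and it is
$1/s$-H\"older there if the norm of $X$ is $p$-smooth.

Let $\Sigma=\{y\in Y:\nu(y)=1\}$. For $y,w\in\Sigma$ put
$x_y^*=\tau(\nu'(y))$ and $D(y,w)=1-x_w^*(y)$. The dual norm $\nu^*$ is
uniformly convex, and $\nu^*(\nu'(y)+\nu'(w))\ge2-D(y,w)$. Consequently
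$$
\|x_w^*-x_y^*\|\le\eta(D(y,w)),
$$
where $\eta$ is non-decreasing, bounded by some $R$, and $\eta(t)\to0$ as
$t\to0$. Considering separately the cases $D>R\|h\|$ and $D\le R\|h\|$, we get
$$
(x_w^*-x_y^*)(h)-D(y,w)\le\|h\|\,\eta(R\|h\|)\qquad(h\in X).
$$
Choose a bounded, continuous, strictly increasing function $\alpha$ with
$\alpha(0)=0$ and $\alpha(t)\ge\eta(Rt)$ for $t>0$. Put
$\theta(t)=\int_0^{2t}\alpha(u)\,du$ and $\Theta(h)=\theta(\|h\|)$. Then
\begin{equation}\label{key}
(x_w^*-x_y^*)(h)\le D(y,w)+\Theta(h).
\end{equation}
The derivative of the norm is bounded, and uniformly continuous outside each
neighbourhood of $0$. Hence $\Theta'$ is uniformly continuous on $X$, and
$\Delta_h\Theta(x)\le\omega(\|h\|)$ for some $\omega$ and all $x,h$.

If both norms are $p$-smooth, then $\|x_w^*-x_y^*\|\le CD(y,w)^{1/s^2}$. By
Young's inequality, (\ref{key}) then holds with $\theta(t)=C't^r$. Since
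$r\le p$, we can take $\omega(t)=C''t^r$ by (\ref{power}).

Let $F$ be the convex envelope of the functions
$$
f_y(x)=x_y^*(x)+\Theta(x-y),\qquad y\in\Sigma .
$$
Inequality (\ref{key}) with $h=x-y$ says that $x_w^*\le f_y$. Therefore
$F\ge\mu$, where $\mu(x)=\sup_{w\in\Sigma}x_w^*(x)$ is a continuous seminorm
equal to $\nu$ on $Y$. The function $F$ is even. It equals $1$ on $\Sigma$,
because $f_y(y)=1$. For $y\in\Sigma$ and small $t>0$,
$$
F(0)\le F((1-t)y)\le1-t+\Theta(ty)<1.
$$
Put
$$
\Phi(x)=F(x)+\inf_{y\in Y}\Theta(x-y)=F(x)+\theta({\rm dist}(x,Y)).
$$
On the set $\{\Phi\le1\}$ both $\mu$ and ${\rm dist}(\cdot,Y)$ are bounded,
so this set is bounded. Thus $\Phi$ is a defining function. Since $\Phi=1$ on
$\Sigma$, the norm $\nu_\Phi$ extends $\nu$. Lemma~\ref{envelope} gives
$\Delta_h\Phi\le2\omega(\|h\|)$, and Lemma~\ref{gauge}(c) completes the proof.
\end{pf}

We turn to Theorem~\ref{second}(b). In the next statement the equivalence
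of (ii) and (iii) is Zippin's criterion \cite{Zip}. Smoothing by convolution
with a measure on a cube is a standard device; see \cite{FWZ}.

\begin{thm}\label{gateaux}
For a subspace $Y$ of a separable space $X$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] G\^ateaux smooth norms extend from $Y$ to $X$.
\item[\rm(ii)] The ball $B_{Y^*}$ has a weak$^*$ continuous lifting.
\item[\rm(iii)] Every operator from $Y$ into a $C(K)$ space extends to $X$.
\end{enumerate}
\end{thm}

\begin{pf}
(ii)$\Leftrightarrow$(iii). A lifting $\tau$ as in (ii) has weak$^*$
compact, hence bounded, range. An operator $T\colon Y\to C(K)$ of norm one
is extended by the formula $(\widetilde Tx)(k)=\tau(T^*\delta_k)(x)$.
Conversely, an extension of the canonical embedding $Y\to C(B_{Y^*})$
defines such a lifting.

(i)$\Rightarrow$(ii). Fix $e\in Y$ and $e^*\in Y^*$ with
$\|e\|=\|e^*\|=e^*(e)=1$, and let $\tilde e^*\in X^*$ extend $e^*$. Choose
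vectors $y_n$ with dense linear span in $\ker e^*$ and with
$\sum\|y_n\|^2\le1/4$. For $\zeta\in e^\perp$ put $|\zeta|^2=\sum\zeta(y_n)^2$.
The function
$$
te^*+\zeta\ \longmapsto\ t^2+|\zeta|^2+(\|\zeta\|-1)_+
$$
is a strictly convex, weak$^*$ lower semicontinuous defining function on
$Y^*$. It therefore defines the dual of a G\^ateaux smooth norm $\nu$ on $Y$.

For $\zeta\in e^\perp$ with $\|\zeta\|\le1$ put
$$
t(\zeta)=\sqrt{1-|\zeta|^2},\qquad
y(\zeta)=t(\zeta)e+\sum_n\zeta(y_n)y_n .
$$
These maps are weak$^*$-to-norm continuous. By the Cauchy--Schwarz
inequality every element of the dual unit ball of $\nu$ is at most $1$ at
$y(\zeta)$. Equality holds for $t(\zeta)e^*+\zeta$, which lies in this ball.
Hence $\nu'(y(\zeta))=t(\zeta)e^*+\zeta$.

Let $N$ be a G\^ateaux smooth extension of $\nu$. Its derivative is
norm-to-weak$^*$ continuous off the origin. So
$\tau_0(\zeta)=N'(y(\zeta))-t(\zeta)\tilde e^*$ is a weak$^*$ continuous
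lifting of the unit ball of $e^\perp$. The required lifting of $B_{Y^*}$ is
$$
\tau(z)=z(e)\tilde e^*+2\tau_0\bigl((z-z(e)e^*)/2\bigr).
$$

(ii)$\Rightarrow$(i). Let $\nu$ be a G\^ateaux smooth norm on $Y$ with dual
unit ball $B$. Rescaling and taking the odd part, we obtain an odd weak$^*$
continuous lifting $\tau$ of $B$. The seminorm
$\mu(x)=\max_{z\in B}\tau(z)(x)$ is continuous on $X$ and equals $\nu$ on $Y$.

This seminorm is G\^ateaux differentiable, as a function on $X$, at every
$y\in Y\setminus\{0\}$. Indeed, let $h\in X$, and let $z_t$ attain the
maximum at $y+th$. As $t\downarrow0$ we have $z_t(y)\to\nu(y)$, so
$z_t\to\nu'(y)$ weak$^*$. It remains to note that
$$
\tau(\nu'(y))(h)\le\frac{\mu(y+th)-\mu(y)}t\le\tau(z_t)(h).
$$

Take a G\^ateaux smooth norm on the separable space $X/Y$, and let $d$ be its
composition with the quotient map. Let $(x_n)$ be dense in $B_X$, and let
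$\xi=\sum2^{-n}U_nx_n$, where the $U_n$ are independent and uniformly
distributed on $[-1,1]$. Put
$$
M(x)=\mathbb E\,\mu(x+d(x)\xi).
$$
The function $(x,t)\mapsto\mathbb E\,\mu(x+t\xi)$ is a seminorm which is even
in $t$, and hence non-decreasing for $t\ge0$. It follows that $M$ is a
continuous seminorm, $M\ge\mu$ and $M|_Y=\nu$.

For $x\ne0$ the seminorm $\mu$ is almost surely G\^ateaux differentiable at
$x+d(x)\xi$. For $x\in Y$ this has just been shown. If $x\notin Y$, then
$d(x)>0$. A convex function of one variable is differentiable almost
everywhere, so by Fubini's theorem $\mu$ almost surely has two-sided
derivatives at this point in all the directions $x_n$. For a continuous
convex function this implies G\^ateaux differentiability.

Denote the random derivative by $\varphi$. As $\mu$ is Lipschitz, dominated
convergence gives the one-sided directional derivative
$$
M'(x;h)=\mathbb E\,\varphi(h)+d'(x;h)\,\mathbb E\,\varphi(\xi).
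$$
If $x\notin Y$, then $d'(x;\cdot)$ is linear. If $x\in Y$, then $\varphi$ is
not random and $\mathbb E\,\varphi(\xi)=0$. In both cases $M'(x;\cdot)$ is
linear. Since $d^2$ is G\^ateaux differentiable everywhere,
$N=(M^2+d^2)^{1/2}$ is a G\^ateaux smooth extension of $\nu$.
\end{pf}

\begin{example}
Condition (iii) holds for all subspaces of $c_0$ \cite{LP} and of $\ell_q$,
$1<q<\infty$ (see \cite{Zip}). In these spaces G\^ateaux smooth norms
therefore extend from every subspace, complemented or not. On the other hand,
Kalton \cite{Kal} embedded $\ell_2$ in a separable superreflexive space in
such a way that (iii) fails. For this pair uniformly smooth norms extend,
while some G\^ateaux smooth norm has no G\^ateaux smooth extension.
\end{example}

\section{The main result}\label{mainsec}

We prove a local statement, in which no smoothness is required of $X$.

\begin{thm}\label{local}
Let $Y$ be an uncomplemented subspace of $X$ which has a $p$-smooth norm.
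Then there are a $p$-smooth norm $\nu$ on $Y$ and a point $e\in Y$, $e\ne0$,
such that no extension $N$ of $\nu$ satisfies an estimate
\begin{equation}\label{estimate}
\Delta_hN(y)\le C\|h\|^p
\qquad(y\in Y,\ h\in X,\ \|y-e\|\le\delta,\ \|h\|\le\delta)
\end{equation}
with $C,\delta>0$. If $p=2$ and $Y$ also has a $C^2$ norm, then there is a
$C^2$ norm $\nu$ on $Y$ with the same non-extension property.
\end{thm}

The space $Y$ is reflexive and infinite-dimensional. After renorming $X$ we
may assume that $\|\cdot\|$ is $p$-smooth on $Y$. Let $K$ be its constant in
(\ref{power}). Fix $e\in Y$ and $e^*\in Y^*$ with $\|e\|=\|e^*\|=e^*(e)=1$.
Let $\beta=\|\cdot\|^p$ for the first assertion of the theorem, and let
$\beta$ be a $C^2$ norm on $Y$ for the second. Put
$$
\Phi_0(y)=e^*(y)^2+\bigl(\beta(y-e^*(y)e)-1\bigr)_+^3,
\qquad W=\{\Phi_0\le2\}.
$$
The function $\Phi_0$ is even and convex, $\Phi_0(0)=0$, and $W$ is bounded.
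Near $e$ we have $\Phi_0(y)=e^*(y)^2$. In the second case $\Phi_0$ is of class
$C^2$. In the first case (\ref{power}) and Taylor's formula for the
non-decreasing $C^2$ function $(t-1)_+^3$ give
\begin{equation}\label{base}
\Delta_h\Phi_0(y)\le C_0\|h\|^p\qquad(y\in W,\ \|h\|\le1).
\end{equation}

\begin{definition}
For $\kappa>0$ let $\mathcal G(\kappa)$ be the set of continuous even convex
functions $g$ on $Y$ such that $g(e)=0$ and $\Delta_hg(y)\le\kappa\|h\|^p$ for
all $y,h\in Y$. A function is called cylindrical if it depends only on the
values of finitely many continuous linear functionals.
\end{definition}

For $g\in\mathcal G(\kappa)$ we have $0\le g(y)-g(0)\le\kappa\|y\|^p/2$. Since
$g(e)=0$, it follows that $g(0)\le0$ and
\begin{equation}\label{size}
-\kappa/2\le g(y)\le\kappa\|y\|^p/2 .
\end{equation}
So for $g\in\mathcal G(1)$ the function $\Phi=\Phi_0+g$ is a defining function
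with $\Phi(0)\le0$, $\Phi(e)=1$ and $\{\Phi\le1\}\subset W$. We call such
functions \emph{admissible}. If admissible functions $\Phi$ and $\Psi$ differ by
at most $\eta$ on $W$, then $\nu_\Phi\le(1+\eta)\nu_\Psi$ and
$\nu_\Psi\le(1+\eta)\nu_\Phi$ by Lemma~\ref{gauge}(a). Lemma~\ref{closed} now
gives the following.

\begin{lemma}\label{stable}
Let $\Psi$ be admissible, and suppose that $\nu_\Psi$ is not $m$-liftable on
$S$. Then there is $\eta>0$ such that $\nu_\Phi$ is not $m$-liftable on $S$
whenever $\Phi$ is admissible and $|\Phi-\Psi|\le\eta$ on $W$.
\end{lemma}

The next lemma is the main step of the construction.

\begin{lemma}\label{step}
Let $\Psi=\Phi_0+g_0$, where $g_0\in\mathcal G(\kappa_0)$ is cylindrical and of
class $C^\infty$. Let $m,\delta,\kappa>0$ and $\kappa_0+\kappa\le1$. Then there
are a cylindrical $C^\infty$ function $g\in\mathcal G(\kappa)$ and a finite set
$S\subset e+\delta B_Y$ such that $\nu_{\Psi+g}$ is not $m$-liftable on $S$.
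\end{lemma}

\begin{pf}
Let $Z$ be the intersection of $\ker e^*$ with the kernels of the functionals on
which $g_0$ depends. Put $\psi=\Psi'(e)$. For all small $u\in Z$,
$$
\Psi(e+u)=1,\qquad\Psi'(e+u)=\psi .
$$
In particular $\psi$ vanishes on $Z$. Moreover
$a:=\psi(e)\ge\Psi(e)-\Psi(0)\ge1$. Put $c=\kappa/K$ and fix
\begin{equation}\label{choiceL}
L>m^{1/s}(a/c)^{1/p}.
\end{equation}
By Lemma~\ref{nolift} there are distinct $\zeta_1,\dots,\zeta_n\in e^\perp$ which
form a set with no $L$-Lipschitz lifting. Write $d_{ij}=\|\zeta_i-\zeta_j\|$.

The subspace $Z\cap\bigcap_i\ker\zeta_i$ has finite codimension in $Y$. Choose
in it linearly independent vectors $u_2,\dots,u_n$ of norm less than $\delta$,
small enough for the identities above. Put $u_1=0$, $y_j=e+u_j$ and
$S=\{y_1,\dots,y_n\}$. The vectors $y_j$ are linearly independent, so there are
$y_k^*\in Y^*$ with $y_k^*(y_j)=\delta_{kj}$. For $\eps>0$ define
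$$
z_i=\eps(e^*+\zeta_i)-\eps^s\sum_{k=1}^nd_{ik}^s\,y_k^* .
$$
Everything except $\eps$ is now fixed, and the $O$-symbols below refer to
$\eps\to0$. We have
\begin{equation}\label{values}
z_i(y_j)=\eps-\eps^sd_{ij}^s,\qquad\|z_i-z_j\|=\eps d_{ij}+O(\eps^s).
\end{equation}

\begin{clm}
For every small $\eps$ there is a cylindrical $F\in\mathcal G(K)$ such that
$F(y_j)=0$ and $F'(y_j)=z_j$ for all $j$.
\end{clm}

To prove the claim, note first that for small $\eps$
\begin{equation}\label{compat}
\tfrac12\|\sigma z_i-z_j\|^s\le\eps-\sigma z_i(y_j)
\qquad(1\le i,j\le n,\ \sigma=\pm1).
\end{equation}
Indeed, for $\sigma=1$ and $i=j$ both sides vanish. For $\sigma=1$ and $i\ne j$
the left side is $\eps^s(d_{ij}^s/2+o(1))$ and the right side is $\eps^sd_{ij}^s$.
For $\sigma=-1$ the left side is $O(\eps^s)$ and the right side is
$2\eps+O(\eps^s)$.

Let $Y_1$ be the common kernel of $e^*$, the $\zeta_i$ and the $y_k^*$, and put
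$q(y)={\rm dist}(y,Y_1)$. By Lemma~\ref{envelope}, $\Delta_h(q^p)\le K\|h\|^p$.
Let $F$ be the convex envelope of the $2n$ functions
$$
f_j(y)=z_j(y)-\eps+q(y-y_j)^p\quad\mbox{and}\quad f_j(-y),\qquad1\le j\le n .
$$
The functional $\sigma z_i-z_j$ vanishes on $Y_1$. So by Young's inequality and
(\ref{compat}),
$$
(\sigma z_i-z_j)(h)\le\tfrac12\|\sigma z_i-z_j\|^s+q(h)^p
\le\eps-\sigma z_i(y_j)+q(h)^p .
$$
With $h=y-y_j$ this reads $\sigma z_i(y)-\eps\le f_j(y)$. Thus each affine
function $z_i-\eps$ lies below all $2n$ functions, and therefore
$$
z_j(y)-\eps\le F(y)\le z_j(y)-\eps+\|y-y_j\|^p\qquad(y\in Y).
$$
This gives $F(y_j)=0$ and $F'(y_j)=z_j$; in particular $F(e)=0$. The function $F$
is even and invariant under translations by $Y_1$. By Lemma~\ref{envelope} it
belongs to $\mathcal G(K)$. The claim is proved.

Now $cF\in\mathcal G(\kappa)$. Let $\nu=\nu_{\Psi+cF}$. Then $\nu(y_j)=1$, and
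Lemma~\ref{gauge}(b) and (\ref{values}) give
$$
\nu'(y_j)=\frac{\psi+cz_j}{a+c\eps},\qquad
1-\langle\nu'(y_i),y_j\rangle=\frac{c\,\eps^sd_{ij}^s}{a+c\eps}.
$$
Suppose that $\nu$ is $m$-liftable on $S$, with functionals
$x_1^*,\dots,x_n^*$. Then $Qx_j^*=\nu'(y_j)$, and by (\ref{liftable})
$$
\|x_i^*-x_j^*\|\le\Bigl(\frac{mc}{a+c\eps}\Bigr)^{1/s}\eps\,d_{ij}.
$$
Let $\tilde\psi$, $\tilde e^*$, $\tilde y_k^*$ be norm-preserving extensions of
$\psi$, $e^*$, $y_k^*$ to $X$, and put
$$
\xi_j=\frac{(a+c\eps)x_j^*-\tilde\psi}{c\,\eps}-\tilde e^*
+\eps^{s-1}\sum_kd_{jk}^s\,\tilde y_k^* .
$$
Then $Q\xi_j=\zeta_j$ and
$$
\|\xi_i-\xi_j\|\le m^{1/s}\Bigl(\frac{a+c\eps}{c}\Bigr)^{1/p}d_{ij}+O(\eps^{s-1}).
$$
For small $\eps$ and $i\ne j$ the right side is less than $Ld_{ij}$, by
(\ref{choiceL}). This contradicts the choice of the $\zeta_j$. We fix such an
$\eps$; then $\nu$ is not $m$-liftable on $S$.

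It remains to smooth $cF$. Regard it as a function on the finite-dimensional
space $Y/Y_1$. Convolve it with an even $C^\infty$ probability density supported
in a small ball, and subtract the value of the convolution at $e$. The resulting
function $g$ is cylindrical, is of class $C^\infty$, and belongs to
$\mathcal G(\kappa)$. As the ball shrinks, $g$ tends to $cF$ uniformly on $W$. An
application of Lemma~\ref{stable} finishes the proof.
\end{pf}

\noindent\textbf{Proof of Theorem~\ref{local}.}
We construct by induction numbers $\kappa_n\in(0,2^{-n}]$ and $\eta_n>0$,
cylindrical $C^\infty$ functions $g_n\in\mathcal G(\kappa_n)$, and finite sets
$S_n\subset e+n^{-1}B_Y$. Write $\Phi_n=\Phi_0+g_1+\dots+g_n$.

At step $n$ use (\ref{size}) to choose $\kappa_n$ so small that every
$g\in\mathcal G(\kappa_n)$ satisfies
$$
\sup_W|g|\le2^{-n}\eta_k\qquad\mbox{for all }k<n.
$$
Lemma~\ref{step}, applied to $\Psi=\Phi_{n-1}$, gives $g_n$ and $S_n$ such that
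$\nu_{\Phi_n}$ is not $n$-liftable on $S_n$. Let $\eta_n$ be the number that
Lemma~\ref{stable} provides for $\Phi_n$, $n$ and $S_n$.

The function $\Phi=\Phi_0+\sum_ng_n$ is admissible, and $|\Phi-\Phi_n|\le\eta_n$
on $W$ for each $n$. Hence for no $n$ is the norm $\nu=\nu_\Phi$ $n$-liftable on
$S_n$. Suppose that an extension of $\nu$ satisfies (\ref{estimate}). By
Lemma~\ref{necessary} there is an $m$ such that $\nu$ is $m$-liftable on every
finite subset of $e+\delta B_Y$. This is impossible for $S_n$ with
$n>\max\{m,1/\delta\}$.

In the first case $\nu$ is $p$-smooth by (\ref{base}) and Lemma~\ref{gauge}(c).
In the second case $p=2$, so $\|g_n''(y)\|\le\kappa_n$ for all $y$; also
$g_n'(0)=0$. The series $\sum g_n$ therefore converges, together with its first
two derivatives, uniformly on bounded sets. Thus $\Phi$ is of class $C^2$, and
$\nu$ is a $C^2$ norm by Lemma~\ref{gauge}(d). \hfill$\Box$

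\bigskip
\noindent\textbf{Proof of the main theorem} (Theorem~\ref{main}).
If $Y$ is complemented, use Proposition~\ref{easy}. Let $Y$ be uncomplemented.

In case (a) the space $Y$ has a $p$-smooth norm. Every $p$-smooth norm $N$ on $X$
satisfies (\ref{estimate}) for suitable $C$ and $\delta$. So the first norm of
Theorem~\ref{local} has no $p$-smooth extension.

In case (b) the space $Y$ has a $C^2$ norm and does not contain $c_0$, so it also
has a $2$-smooth norm. The second derivative of a $C^2$ norm on $X$ is bounded
near $e$, which gives (\ref{estimate}) with $p=2$. So the second norm of
Theorem~\ref{local} has no $C^2$ extension. \hfill$\Box$

\begin{remark}
Theorem~\ref{main}(b) leaves open the case where $Y$ contains $c_0$. Our
construction controls only two derivatives, and we make no claim about $C^k$
norms for $k\ge3$.
\end{remark}

By the Lindenstrauss--Tzafriri theorem \cite{LT}, a Banach space in which every
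subspace is complemented is isomorphic to a Hilbert space. We arrive at the
following characterization.

\begin{cor}
For a Banach space $X$ and $1<p\le2$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $X$ is isomorphic to a Hilbert space.
\item[\rm(ii)] $X$ has a $p$-smooth norm, and $p$-smooth norms extend from all
subspaces of $X$.
\item[\rm(iii)] $X$ has a $C^2$ norm and does not contain $c_0$, and $C^2$ norms
extend from all subspaces of $X$.
\end{enumerate}
In particular, for $2<q<\infty$ each of the spaces $\ell_q$ and $L_q[0,1]$ has a
subspace with a $C^2$ norm that has no $C^2$ extension, although every bounded
quadratic form on every subspace extends.
\end{cor}

\begin{pf}
The equivalences follow from Theorem~\ref{main} and \cite{LT}. For $2<q<\infty$
the spaces $\ell_q$ and $L_q[0,1]$ are reflexive, have $C^2$ norms, and are not
isomorphic to a Hilbert space, so (iii) fails. They have type $2$, so quadratic
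forms extend by \cite{Mau}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AFK} D. Azagra, R. Fry and L. Keener, Smooth extensions of functions on
separable Banach spaces, \emph{Math. Ann.} 347 (2010), 285--297.

\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra, Explicit formulas for
$C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and
superreflexive spaces, \emph{J. Funct. Anal.} 274 (2018), 3003--3032.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and
smoothness inequalities for trace norms, \emph{Invent. Math.} 115 (1994),
463--482.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and
Renormings in Banach Spaces}, Longman, Harlow, 1993.

\bibitem{Fab} M. Fabian, On extensions of norms from a subspace to the whole
Banach space keeping their rotundity, \emph{Studia Math.} 112 (1995), 203--211.

\bibitem{FWZ} M. Fabian, J. H. M. Whitfield and V. Zizler, Norms with locally
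Lipschitzian derivatives, \emph{Israel J. Math.} 44 (1983), 262--276.

\bibitem{Fry} R. Fry, Extensions of uniformly smooth norms on Banach spaces,
\emph{Bull. Austral. Math. Soc.} 65 (2002), 423--430.

\bibitem{JZ} K. John and V. Zizler, On extension of rotund norms, \emph{Bull.
Acad. Polon. Sci.} 24 (1976), 705--707.

\bibitem{Kal} N. J. Kalton, Automorphisms of $C(K)$-spaces and extension of
linear operators, \emph{Illinois J. Math.} 52 (2008), 279--317.

\bibitem{KK} B. Kirchheim and J. Kristensen, Differentiability of convex
envelopes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 725--728.

\bibitem{Lin} J. Lindenstrauss, On nonlinear projections in Banach spaces,
\emph{Michigan Math. J.} 11 (1964), 263--287.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, Contributions to the theory
of the classical Banach spaces, \emph{J. Funct. Anal.} 8 (1971), 225--249.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, On the complemented subspaces
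problem, \emph{Israel J. Math.} 9 (1971), 263--269.

\bibitem{Mau} B. Maurey, Un th\'eor\`eme de prolongement, \emph{C. R. Acad. Sci.
Paris S\'er. A} 279 (1974), 329--332.

\bibitem{Tang} W.-K. Tang, On the extension of rotund norms, \emph{Manuscripta
Math.} 91 (1996), 73--82.

\bibitem{Zip} M. Zippin, Extension of bounded linear operators, in:
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~2, North-Holland,
Amsterdam, 2003, 1703--1741.

\bibitem{Ziz} V. Zizler, Smooth extension of norms and complementability of
subspaces, \emph{Arch. Math.} 53 (1989), 585--589.

\end{thebibliography}
\end{document}
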